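\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}

\title{Batch range mode and the exponent $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new reduction from all-pairs shortest paths in unweighted directed graphs to Batched Range Mode. If $n$ mode queries on an array of length $n$ can be answered in time $O(n^\tau)$, where $9/8\le\tau\le4/3$, then all distances among $N$ vertices can be computed in time
\[
N^{2+\rho+o(1)},\qquad \rho=\tfrac12\Bigl(\tau-1+\sqrt{\tau(\tau-1)}\Bigr).
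\]
This meets the exponent $5/2$ of Zwick's algorithm at $\tau=4/3$. The previous reduction met it at $\tau=5/4$, and di Gravina's algorithm has $\tau=1.3944\ldots$. The reduction stores each weight in the position of a single array element, so the array length does not depend on the size of the weights. We also show that $Q=n^\gamma\le n$ queries can be answered in time $n^{1+o(1)}Q^{1/3+2\gamma/27}$. Conversely, a running time of $O(nQ^{1/3-\delta})$ would save a factor $Q^\delta$, up to logarithms, over direct evaluation of a small-weight min-plus product. Thus the algorithm and the reduction give the same exponent of $Q$ as $\gamma$ tends to zero.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Batched Range Mode takes an array of $n$ colors together with $Q$ intervals, and reports for every interval the largest number of times that one color occurs in it. For $Q=n$, di Gravina~\cite{dG} solves it in time $n^{5-\sqrt{13}+o(1)}$. We ask how far this exponent can fall before it forces progress on a basic graph problem: all-pairs shortest paths in unweighted directed graphs, which we call directed APSP.

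\begin{theorem}\label{thm:main}
Let $9/8\le\tau\le4/3$, and suppose that Batched Range Mode with $Q=n$ can be solved in time $O(n^\tau)$. Then directed APSP on $N$ vertices can be solved with high probability in time
\[
N^{2+\rho+o(1)},\qquad \rho=\frac{\tau-1+\sqrt{\tau(\tau-1)}}2 .
\]
\end{theorem}

Some values, rounded upward, are
\[
\begin{array}{c|cccccc}
\tau&4/3&1.3332&1.33&1.3&5/4&9/8\\\hline
2+\rho&5/2&2.49986&2.4963&2.4623&2.4046&9/4
\end{array}
\]
With current rectangular matrix multiplication, Zwick's algorithm~\cite{Zwick} has exponent $5/2$. The technique of Alman and Vassilevska Williams~\cite{AVW} lowers this to $2.4999$, as shown by Uzna\'nski~\cite{Uz}. Any $\tau\le1.3332$ would improve that bound. The older hypothesis that $5/2$ is optimal is false, so we state our results as explicit transfers of running time.

The second result concerns smaller batches.

\begin{theorem}\label{thm:small}
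Fix $0<\gamma\le1$ and let $Q=\lceil n^\gamma\rceil$.
\begin{enumerate}
\item[(a)] Batched Range Mode can be solved in deterministic time $n^{1+e(\gamma)+o(1)}$, where
\[
e(\gamma)=6-2\gamma-\sqrt{(2-\gamma)(18-5\gamma)}\ \le\ \frac\gamma3+\frac{2\gamma^2}{27}.
\]
\item[(b)] Suppose it can be solved in time $O(nQ^c)$ for some $c\ge0$. Then for $r=\lceil v^{3/\gamma-1}\rceil$, the min-plus product of a $v\times r$ and an $r\times v$ matrix with entries in $\{0,\ldots,v,\infty\}$ can be computed in time $\Ot(rv^{1+3c})$.
\end{enumerate}
\end{theorem}

The product in (b) costs $rv^2$ by direct evaluation, and no less by the usual polynomial encoding~\cite{AGM}. The reduction therefore breaks even at $c=1/3$. The algorithm in (a) approaches this value as $\gamma\to0$.

We do not determine the exponent for $Q=n$. There $1+e(1)=5-\sqrt{13}$ is the bound of~\cite{dG}, and a gap to $4/3$ remains. Nor do we claim that $4/3$ and $1/3$ are lower bounds: small savings of the kind found in~\cite{AVW} are consistent with both theorems.

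\paragraph{Previous work.}
Vassilevska Williams and Xu~\cite{VWX} gave the first exponent below $3/2$ for $Q=n$. Later improvements include those of Gu, Polak, Vassilevska Williams, and Xu~\cite{GPVX} and of D\"urr~\cite{Durr}; the latter builds on the monotone min-plus product of Chi, Duan, Xie, and Zhang~\cite{CDXZ}. For $Q<n$, splitting the colors into $O(n/Q)$ groups and applying~\cite{dG} gives $n^{1+o(1)}Q^{0.3945}$.

In the other direction, Chan, Durocher, Larsen, Morrison, and Wilkinson~\cite{CDLMW} reduced Boolean multiplication of $\sqrt n\times\sqrt n$ matrices to the problem. This gives the threshold $\omega/2$, which is at most $9/8$ by~\cite{OpenAI}. Chan, Vassilevska Williams, and Xu~\cite[Section~7.3]{CVX} obtained the threshold $5/4$ from directed APSP. It is the largest earlier threshold that we know for $Q=n$, and Theorem~\ref{thm:main} closes more than half of the gap between it and $5-\sqrt{13}$.

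The threshold $4/3$ was known for triangle problems in sparse graphs~\cite{VWXtri}, and hence for the range queries that Duraj, Kleiner, Polak, and Vassilevska Williams~\cite{DKPV} related to them. Those reductions use many sparse sets. They do not carry over to range mode, where the encoding of~\cite{CDLMW} spends a full copy of the universe on each set, however small the set is.

\paragraph{The encoding used here.}
We keep the layout of~\cite{CDLMW}, a concatenation of permutations of the colors, and sort each permutation by one row of weights. It then represents all the sublevel sets of that row at once. An inequality $a+b\le t$ holds exactly when $a\le x$ and $b\le t-x$ for some $x$. A range of $W$ weights thus costs a factor $W$ in the number of queries and nothing in the array length. For a $v\times v^2$ by $v^2\times v$ product with weights up to $v$, both the length and the batch size are $O(v^3)$, while the product has $v^4$ terms. This accounts for the exponent $4/3$.

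The products in Zwick's algorithm have their long dimension in the output, so their entries are not answers to our queries. We recover these entries by listing the witnesses of the queries. Bit scaling ensures that each term is listed by at most one query, and sampling ensures that each entry has few listed terms. Only logarithmic factors are lost. These tools are standard: scaling is used in~\cite{CDXZ,dG}, witness sampling in~\cite{Seidel}, and listing by repeated halving in~\cite{DKPV}.

Theorem~\ref{thm:small}(a) needs no new primitive. It is the algorithm of~\cite{dG} with its parameters balanced for $Q\le n$.

\paragraph{Model and notation.}
Algorithms run on a word-RAM with logarithmic word length. The notation $\Ot$ hides factors polylogarithmic in the dimensions and weights, and high probability means failure probability inverse polynomial in them. A \emph{call of size $(n,Q)$} is an instance of Batched Range Mode with length at most $n$ and at most $Q$ intervals. The reductions use only mode frequencies. The assumed solver may have bounded error, since we can repeat it and take a majority for each interval. The min-plus product is $(A\star B)_{ij}=\min_k(A_{ik}+B_{kj})$.

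\section{Threshold intersections as mode queries}\label{sec:intersections}

Let $X,Y$ be $v\times r$ matrices over $\mathbb Z\cup\{\infty\}$. A \emph{threshold query} is a tuple $(i,k,x,y)\in[v]^2\times\mathbb Z^2$. Its \emph{witness set} is
\[
\{j\in[r]:X_{ij}\le x\text{ and }Y_{kj}\le y\}.
\]

\subsection{Sorted permutation blocks}

\begin{lemma}\label{lem:emptiness}
For $q$ threshold queries, one call of size $(2vr,q)$ and $\Ot(vr+q)$ additional time determine which witness sets are empty. The colors of the call are the elements of $[r]$, and each occurs $2v$ times.
\end{lemma}
\begin{proof}
Let $L_i$ list $[r]$ in nonincreasing order of $X_{ij}$, and let $R_k$ list $[r]$ in nondecreasing order of $Y_{kj}$. The array is
\[
L_v\cdots L_2\,L_1\,R_1\,R_2\cdots R_v .
\]
For a query $(i,k,x,y)$, the set $\{j:X_{ij}\le x\}$ is a suffix of $L_i$ and the set $\{j:Y_{kj}\le y\}$ is a prefix of $R_k$. Find both by binary search. If either is empty, so is the witness set. Otherwise take the interval from the start of the suffix to the end of the prefix. Between these two pieces lie $i+k-2$ complete permutations, so color $j$ occurs
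\[
i+k-2+\mathbf 1_{X_{ij}\le x}+\mathbf 1_{Y_{kj}\le y}
\]
times. The witness set is nonempty exactly when the mode frequency is $i+k$.
\end{proof}

\subsection{Listing all witnesses}

\begin{lemma}\label{lem:listing}
Suppose the witness sets of $q$ threshold queries have total size $K$. They can all be listed with $O(\log 2r)$ calls of size $(2vr,q+2K)$ and $\Ot(vr+q+K)$ additional time. No color occurs more than $2v$ times in a call, and $K$ need not be known in advance.
\end{lemma}
\begin{proof}
Take a balanced binary tree with leaf set $[r]$, and identify a node with its set $J$ of leaves. Call a pair consisting of a query and a node $J$ \emph{live} if the witness set of the query meets $J$. We find the live pairs one depth at a time. At the root we test all $q$ queries. At each later depth we test only the children of live pairs. The live pairs at the leaves are the output.

The nodes at one depth are disjoint. Hence there are at most $K$ live pairs at that depth, and at most $2K$ tests at the next. For each node $J$ at the current depth, build the array of Lemma~\ref{lem:emptiness} for the columns in $J$. Concatenate these arrays, and ask each test inside the part belonging to its node. The parts use disjoint colors and have total length at most $2vr$, so one call handles the whole depth.
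\end{proof}

\section{From threshold intersections to min-plus products}\label{sec:minplus}

\subsection{A long inner dimension}

\begin{lemma}\label{lem:inner}
Let $W\ge1$, and let $A$ and $B$ be $v\times r$ and $r\times v$ matrices with entries in $\{0,\ldots,W,\infty\}$. Then $A\star B$ can be computed deterministically with $O(\log 2W)$ calls of size $(2vr,v^2(W+1))$ and $\Ot(vr+v^2W)$ additional time.
\end{lemma}
\begin{proof}
Put $X=A$ and $Y=B^{\mathsf T}$. For an integer $t$, we have $(A\star B)_{ik}\le t$ if and only if one of the queries $(i,k,x,t-x)$, $0\le x\le W$, has a witness. Indeed, a witness $j$ satisfies $A_{ij}+B_{jk}\le t$, and any $j$ with this property is a witness for $x=A_{ij}$. By Lemma~\ref{lem:emptiness}, one call tests a separately chosen $t$ for each of the $v^2$ cells. Run binary search over $\{0,\ldots,2W\}$ in all cells simultaneously. A cell that fails the test at $2W$ has value $\infty$.
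\end{proof}

\subsection{A long outer dimension}

For shortest paths we need the colors to index an outer dimension of the product.

\begin{theorem}[Min-plus reduction]\label{thm:outer}
Let $W,v\ge1$ be integers, and let $A$ and $B$ be $a\times d$ and $d\times r$ matrices with entries in $\{0,\ldots,W,\infty\}$. Put
\begin{equation}\label{eq:calls}
m=\Bigl\lceil\frac av\Bigr\rceil\Bigl\lceil\frac dv\Bigr\rceil+\frac{ar}{v^2W}.
\end{equation}
A randomized algorithm computes $A\star B$ using, with high probability, $\Ot(m)$ calls of size $(2vr,v^2W)$ and $\Ot(m(vr+v^2W))$ additional time. No color occurs more than $2v$ times in a call.
\end{theorem}

The main step is to test a candidate that is known not to exceed the product.

\begin{lemma}\label{lem:tight}
Let $A,B$ have the dimensions above and entries in $\{0,\ldots,3W\}$. Let $T$ be an $a\times r$ integer matrix with $0\le T\le A\star B$ entrywise. The cells with $T_{ij}=(A\star B)_{ij}$ can be found within the bounds of Theorem~\ref{thm:outer}.
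\end{lemma}
\begin{proof}
Say that $k\in[d]$ \emph{attains} the cell $(i,j)$ if $A_{ik}+B_{kj}=T_{ij}$. We must find the cells attained by some index. Order $[d]$ uniformly at random, and for $0\le s\le\lceil\log_2d\rceil$ let $S_s$ consist of the first $\min(2^s,d)$ indices. Initially every cell is \emph{open}. In round $s$ we list
\[
\mathcal T_s=\{(i,j,k):(i,j)\text{ is open},\ k\in S_s,\ k\text{ attains }(i,j)\}
\]
and then close every cell that appears in the list. The last set $S_s$ is $[d]$, so the cells closed at the end are exactly the required ones.

\smallskip\noindent\emph{The queries of a round.}
Set $X_{ij}=-T_{ij}$ for open cells and $X_{ij}=\infty$ for closed cells, and set $Y=B$. Consider the queries
\begin{equation}\label{eq:queries}
(i,\ k,\ -A_{ik}-y,\ y),\qquad i\in[a],\quad k\in S_s,\quad 0\le y\le3W.
\end{equation}
An index $j$ is a witness of this query exactly when $(i,j)$ is open, $B_{kj}\le y$, and $A_{ik}+y\le T_{ij}$. In that case
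\[
A_{ik}+B_{kj}\ \le\ A_{ik}+y\ \le\ T_{ij}\ \le\ A_{ik}+B_{kj},
\]
where the last step uses $T\le A\star B$. Equality holds throughout, so $(i,j,k)\in\mathcal T_s$ and $y=B_{kj}$. Conversely, if $(i,j,k)\in\mathcal T_s$, then $j$ is a witness for $y=B_{kj}$. The pairs of a query and one of its witnesses are therefore in bijection with $\mathcal T_s$.

\smallskip\noindent\emph{The size of a round.}
In round zero each cell contributes at most one triple. Fix a cell and a round $s\ge1$, and condition on the set $S_s$. Then $S_s\setminus S_{s-1}$ is a uniformly random subset of $S_s$ of a fixed size, at most $|S_s|/2$. Suppose $z$ indices of $S_s$ attain the cell. The cell is open in round $s$ only if all of them lie in $S_s\setminus S_{s-1}$, which has probability at most $2^{-z}$. By a union bound over cells and rounds, with high probability each cell contributes only logarithmically many triples. Thus $|\mathcal T_s|=\Ot(ar)$ for every $s$.

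\smallskip\noindent\emph{The calls of a round.}
Partition the rows of $X$ and the rows of $Y$ into blocks of $v$ rows, padding with infinite rows. Each of the $\lceil a/v\rceil\lceil d/v\rceil$ pairs $\pi$ of blocks receives at most $4v^2W$ of the queries~\eqref{eq:queries}. Let $K_\pi$ be the total size of their witness sets, so that $\sum_\pi K_\pi=|\mathcal T_s|$. Apply Lemma~\ref{lem:listing} to each pair, and cut every batch into batches of at most $v^2W$ interv. The number of calls is
\[
O\Bigl(\log(2r)\sum_\pi\Bigl(1+\frac{K_\pi}{v^2W}\Bigr)\Bigr)=\Ot(m).
\]
The remaining work is $\Ot(vr+v^2W+K_\pi)$ per pair and $O(vr+v^2W)$ per call. Since $ar\le mv^2W$, the total is $\Ot(m(vr+v^2W))$. There are $O(\log2d)$ rounds.
\end{proof}

\subsection{Recovering the product}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Replace each infinite entry by $2W+1\le3W$. A cell of the original product is infinite exactly when the new value exceeds $2W$, and all other cells are unchanged.

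If both matrices are zero, so is the product. Otherwise compute $C'=\lfloor A/2\rfloor\star\lfloor B/2\rfloor$ recursively, keeping the same $W$ and $v$. Then
\[
2C'\le A\star B\le2C'+2 .
\]
Start from $T=2C'$. Apply Lemma~\ref{lem:tight} and add one to every cell where equality fails. This preserves $T\le A\star B$, and after doing it twice we have $T=A\star B$. The recursion has depth $O(\log2W)$.
\end{proof}

\section{Rectangular multiplication bounds}\label{sec:matrix}

The reductions so far use no fast matrix multiplication. The running-time analyses use the following external bound. Uzna\'nski~\cite[Theorem~1.1]{Uz}, extending~\cite{OpenAI}, proves that for $k\ge1/2$ the exponent of multiplying an $x\times x^k$ matrix by an $x^k\times x$ matrix over $\mathbb C$ is at most
\begin{equation}\label{eq:f}
f(k)=1+k+\frac1{4k}.
\end{equation}
Di Gravina~\cite[Lemma~4.1]{dG} turns this into a deterministic word-RAM bound $x^{f(k)+o(1)}$ over all sufficiently large prime fields of polynomial size, uniformly for $k\le1$. That proof fixes finitely many bilinear schemes on a mesh of values of $k$ and reduces them modulo the prime. It applies without change on any bounded interval of $k$, as noted for $k\le3$ in~\cite{dGDG}.

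\begin{lemma}[Polynomial encoding~\cite{AGM}]\label{lem:agm}
Let $d=N^k$ with $1/2\le k\le1$, and let $1\le W\le N$. The min-plus product of an $N\times d$ and a $d\times N$ matrix with entries in $\{0,\ldots,W,\infty\}$ can be computed in time $WN^{f(k)+o(1)}$.
\end{lemma}
\begin{proof}
Replace a finite entry $x$ by the monomial $z^x$ and an infinite entry by zero. Multiply the polynomial matrices by evaluation at $2W+1$ points and interpolation, modulo a prime greater than $\max(d,2W)$. Every coefficient is a count of at most $d$, so it is recovered exactly. The lowest degree present in a cell is its min-plus value.
\end{proof}

\section{The running time for directed APSP}\label{sec:apsp}

\subsection{The distance scales}

We recall the sampling form of Zwick's reduction~\cite{Zwick}. Let $\Delta_W$ be the distance matrix with every entry greater than $W$ replaced by $\infty$. The matrix $\Delta_1$ is read from the input. Given $\Delta_W$ with $W<N$, put $W'=\lceil3W/2\rceil$ and sample a multiset $S$ of $\lceil8(N/W)\ln N\rceil$ independent uniform vertices.

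Fix a shortest path whose length $\ell$ satisfies $W<\ell\le W'$. It has $2W-\ell+1\ge W/2$ vertices that lie at most $W$ steps after its start and at most $W$ steps before its end. The sample misses all of them with probability at most $N^{-4}$. Take the entrywise minimum of $\Delta_W$ and
\[
\Delta_W[\,\cdot\,,S]\star\Delta_W[S,\,\cdot\,],
\]
and replace entries greater than $W'$ by $\infty$. Every finite entry is the length of a walk, so with high probability the result is $\Delta_{W'}$.

After $O(\log N)$ such steps all distances are known. Splitting each sample into $O(\log N)$ parts reduces directed APSP to $O(\log^2N)$ products of the form
\begin{equation}\label{eq:shape}
(N\times d)\star(d\times N),\qquad d=\lfloor N/W\rfloor,\qquad\text{entries in }\{0,\ldots,W,\infty\},
\end{equation}
with $\Ot(N^2)$ further work.

\subsection{Balancing the two methods}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
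Consider one product~\eqref{eq:shape} and write $d=N^k$. Note that $N/2\le dW\le N$. Apply Theorem~\ref{thm:outer} with $a=r=N$ and $v=d$. By~\eqref{eq:calls},
\[
m=\lceil N/d\rceil+\frac{N^2}{d^2W}=O(N/d).
\]
Each call has length at most $2dN$ and at most $d^2W\le dN$ intervals. After padding, the assumed solver answers it in time $O((dN)^\tau)$. The product therefore costs
\begin{equation}\label{eq:viamode}
\Ot\bigl((N/d)(dN)^\tau\bigr)=\Ot\bigl(N^{2+(\tau-1)(1+k)}\bigr).
\end{equation}
For $k\ge1/2$ we may use Lemma~\ref{lem:agm} instead. As $W\le N^{1-k}$, this costs
\begin{equation}\label{eq:viamm}
N^{2+1/(4k)+o(1)}.
\end{equation}

The number $\rho$ in the theorem is the positive root of $4\rho^2=(\tau-1)(4\rho+1)$. It increases from $1/4$ to $1/2$ as $\tau$ goes from $9/8$ to $4/3$. Hence $k_*=1/(4\rho)$ lies in $[1/2,1]$ and satisfies
\[
(\tau-1)(1+k_*)=\rho=\frac1{4k_*}.
\]
Use~\eqref{eq:viamode} when $k\le k_*$ and~\eqref{eq:viamm} otherwise. Every product then costs at most $N^{2+\rho+o(1)}$.
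\end{proof}

\subsection{Bounded frequencies and approximate answers}

For a fixed $t$, one linear scan computes, for every left endpoint, the first right endpoint at which some color reaches frequency $t$. This is the suffix minimum, over positions, of the place where $t$ consecutive occurrences starting at that position end. Doing so for all $t\le2v$ solves arrays with frequencies at most $2v$ in time $\Ot(nv+Q)$. Doing so for all $t=\lceil(1+\eps)^s\rceil\le n$ gives, for each mode frequency $F$, an estimate in $[F/(1+\eps),F]$ in time $\Ot(n/\eps+Q)$.

Our reduction matches both elementary bounds. Call the product of an $N\times W$ and a $W\times N$ matrix with entries in $\{0,\ldots,W,\infty\}$, where $W=\lceil\sqrt N\rceil$, the \emph{central product}. It is the most expensive scale of Zwick's algorithm.

\begin{corollary}\label{cor:bounded}
Let $1\le v\le W=\lceil\sqrt N\rceil$, $n=2vN$, and $Q=v^2W$. Suppose that calls of size $(n,Q)$ with frequencies at most $2v$ can be solved in time $t\ge n$, either exactly or with approximation parameter $\eps=1/(4v)$. Then the central product can be computed with high probability in time
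\[
\Ot\Bigl(N^{5/2}\cdot\frac{t}{nv}\Bigr).
\]
Here $nv=\Theta(n/\eps)=\Theta((nQ)^{2/3})$.
\end{corollary}
\begin{proof}
An approximate answer is too small by at most $\eps\cdot2v=1/2$, so rounding it up makes it exact. Apply Theorem~\ref{thm:outer} with $a=r=N$ and $d=W$. Then $m=O(N^{3/2}/v^2)=O(N^{5/2}/(nv))$. Since $Q=O(n)$, the total time is $\Ot(mt)$.
\end{proof}

As $v$ varies, the corollary covers, up to constant factors, all frequency bounds up to $n^{1/3}$, all accuracies down to $n^{-1/3}$, and all batch sizes from $\sqrt n$ to $n$.

\section{Small batches}\label{sec:small}

\subsection{The cost of a frequency scale}

We use the algorithm of~\cite{dG} in the following form, in which its block length $D$ is left free.

\begin{lemma}[di Gravina~\cite{dG}]\label{lem:dg}
For any integer $D\ge1$, Batched Range Mode can be solved deterministically in polylogarithmically many rounds. A round costs $\Ot(n+QD)$ plus, for each power of two $v\le n$, any one of the following amounts:
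\begin{enumerate}
\item[(i)] $\Ot(nv+Q)$;
\item[(ii)] $\Ot(n+Qn/v)$;
\item[(iii)] $(n+Q)^{o(1)}\Bigl(n+Q+M_0+(rR^2M_0^2)^{1/3}+\sqrt{rR\min(R,\sqrt Q)\,M_0}\Bigr)$.
\end{enumerate}
Here $r=\lceil n/v\rceil$, $R=3v$, and $a=\lceil n/D\rceil+2$. The quantity $M_0\ge2ar+a^2$ bounds the cost of multiplying an $a\times r$ by an $r\times a$ matrix over large prime fields.
\end{lemma}

In~\cite{dG}, items (i) and (ii) are proved in Section~5.1, and item (iii) is Theorem~2.1 applied as in Section~3.2. The rounds come from Sections~6 and~7 there. The calls at one depth of the decoder in Section~7 use disjoint colors and disjoint queries, so they concatenate into one call of size $(n,Q)$.

\subsection{Balancing all scales}

\begin{proof}[Proof of Theorem~\ref{thm:small}(a)]
Let $h$ be the positive root of
\begin{equation}\label{eq:h}
3h+\frac{h^2}{4-2\gamma}=2\gamma,
\end{equation}
namely $h=\sqrt{(2-\gamma)(18-5\gamma)}-3(2-\gamma)$. Then $e=e(\gamma)$ equals $\gamma-h$. Evaluating the left side of~\eqref{eq:h} at $\gamma/2$ and at $2\gamma/3$ shows that
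\[
0<e<\gamma/2<h<2\gamma/3\le2/3 .
\]
With $g(\alpha)=h^2/(4-4\alpha)$, equation~\eqref{eq:h} becomes
\begin{equation}\label{eq:balance}
h+g(\gamma/2)=2e .
\end{equation}
It also gives $3e=\gamma+g(\gamma/2)\le\gamma+2\gamma^2/9$, which is the stated bound on $e(\gamma)$.

Choose $D=\lceil n^{1-h}\rceil$, so that $QD=O(n^{1+e})$, and write $v=n^\alpha$. For $\alpha\le e$ use item (i) of Lemma~\ref{lem:dg}, and for $\alpha\ge h$ use item (ii). Both cost $\Ot(n^{1+e})$.

For $e\le\alpha\le h$ use item (iii). The aspect ratio $(1-\alpha)/h$ lies in $[1/2,1/h]$, so~\eqref{eq:f} gives $M_0\le n^{M(\alpha)+o(1)}$ with
\[
M(\alpha)=1-\alpha+h+g(\alpha).
\]
This covers the matrix sizes, because $f(k)\ge\max(2,1+k)$. The square root and the cube root in (iii) have exponents
\[
E_2(\alpha)=\frac{1+\min(\alpha,\gamma/2)+M(\alpha)}2,\qquad
E_3(\alpha)=\frac{1+\alpha+2M(\alpha)}3 .
\]
We show that $M$, $E_2$, and $E_3$ are at most $1+e$ on $[e,h]$.

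First, $M'(\alpha)=-1+h^2/(4(1-\alpha)^2)\le0$ on this interval. Since $g$ is increasing, \eqref{eq:balance} gives
\[
M(\alpha)\le M(e)\le1-e+h+g(\gamma/2)=1+e .
\]
Next, for $\alpha\le\gamma/2$ we have $E_2(\alpha)=1+(h+g(\alpha))/2\le1+e$. For $\alpha\ge\gamma/2$ the function $E_2$ is nonincreasing, so the bound persists.

Finally, for $\alpha\le\gamma/2$ we have $E_3=(2E_2+M)/3\le1+e$. The function $E_3$ is convex, so it remains to check $E_3(h)=1+(h+2g(h))/3$. By~\eqref{eq:balance}, the inequality $E_3(h)\le1+e$ is equivalent to
\[
\frac h{1-h}\le1+\frac{3h}{4-2\gamma}.
\]
Since $2\gamma\ge3h$, the right side is at least $4/(4-3h)$. This suffices, because
\[
4(1-h)-h(4-3h)=(2-h)(2-3h)\ge0 .
\]

All these exponents depend continuously on the exponents of $D$ and of the two cutoffs. The algorithm can therefore use rational approximations to them, at an arbitrarily small loss in the exponent. Summing over the scales and rounds proves the claim.
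\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem~\ref{thm:small}(b)]
Apply Lemma~\ref{lem:inner} with $W=v$. The array has length $n=2vr=\Theta(v^{3/\gamma})$, so $Q=\lceil n^\gamma\rceil=\Theta(v^3)$. The $v^2(v+1)$ intervals of a call fit in a constant number of batches of size $Q$. The total time is $\Ot(nQ^c)=\Ot(rv^{1+3c})$.
\end{proof}

\paragraph{Use of generative AI.}
This paper, including its proofs, was written by an AI system.

\end{document}
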